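# Identifiability of a Planar Convex Set from the Shape of a Fixed Number of Random Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inverse problem of statistical shape theory: does the distribution of the shape of $k$ independent uniform points determine the planar convex set from which they are drawn? First, we show that the answer is negative for triangles, the case considered in the classical works of Kendall and Le. Secondly, we prove that 13 points suffice for every convex body, with no smoothness or genericity assumption. Thirdly, we obtain corresponding results for other transformation groups. The affine shape of 23 points determines every planar convex body up to an affine map. The distance matrix of 15 points determines every planar domain with boundary of finite length up to an isometry. In both problems seven points are insufficient, even for convex polygons. Finally, no bounded number of points suffices if uniform laws are replaced by smooth log-concave ones.

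**Index Terms.** Maximal invariants, shape distribution, random triangles, convex bodies, distance matrices, higher-order correlations.

## I. Introduction

### A. Motivation and Related Works

Suppose that an object is observed through many small samples, each taken in its own unknown frame. The information common to all frames is carried by a maximal invariant of the sample. For translations, rotations and changes of scale, this invariant is Kendall's *shape* [1].

The direct problem of computing shape distributions has received much attention. Kendall [2] studied triangles with vertices uniform in a convex set. Kendall and Le [3] determined their shape density for convex polygons, and Le [4] described its singularities.

We consider the inverse problem of recovering the set from the shape distribution. It is a geometric form of the classical problem of recovering the type of a distribution from the law of an invariant statistic [5], [6]. Reconstruction is possible when the laws are known for *all* sample sizes. This is the setting of Gromov's theorem for distance matrices [7]; see also Small [6].

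Less is known for a fixed sample size. Mallows and Clark [8] found non-congruent convex polygons with the same chord-length distribution, and hence the same distribution of the distance between two points. Mémoli and Needham [9] adapted this example to points on curves. If the orientation is observed, two points determine a planar convex body up to translation and point reflection [10].

The closest positive results concern discrete sets. Grünbaum and Moore [11] and Pebody [12] proved that correlations of order six determine a positive rational-valued function on a finite cyclic group up to translation. Order three can fail even for subsets [11], [13]. Pebody, Radcliffe and Scott [14] showed that a finite planar set is determined up to rigid motion by its sub-configurations of at most 18 points.

To our knowledge, it was not known whether random triangles determine a planar convex body, or whether any fixed number of points does. The unknown scale is a particular obstacle: every shape occurs inside every body, so the support of the shape distribution carries no information.

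### B. Summary of the Contributions and Paper Organization

The contributions are the following.

- We prove that a fixed number of points determines every planar convex body, for each of five transformation groups. For Kendall's shape, 13 points suffice.
- We construct two affinely inequivalent convex polygons whose random triangles have the same law modulo rigid motions. Their seven-point distance matrices also have the same law.
- We deduce a stability statement and counterexamples in every dimension $d\ge3$. We also show that the positive result fails for general log-concave laws.

Sec. II formulates the problem. Sec. III gives the identifiability theorem and Sec. IV the counterexample. Sec. V treats related settings, and Sec. VI concludes. The proofs of the lemmas follow in Secs. VII–XI.

*Notation.* $|K|$ is the area of $K$, and $1_K$ is its indicator. For a tuple $x=(x_1,\dots,x_l)$, the notation $x\subset K$ means that every $x_i$ lies in $K$. Maps act on tuples entry by entry. We identify $\mathbb R^2$ with $\mathbb C$, and put $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb Z_n=\mathbb Z/n\mathbb Z$.

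## II. Problem Formulation

A *domain* is a nonempty compact subset of $\mathbb R^2$ that is the closure of its interior and whose boundary has finite one-dimensional Hausdorff measure. A *convex body* is a compact convex set with nonempty interior. Every planar convex body is a domain.

Let $G$ be one of the groups in Tab. I, and let $X=(X_1,\dots,X_k)$ have independent entries, uniform on $K$. Denote by $P_k^G(K)$ the restriction of the law of $X$ to the $G$-invariant Borel sets. This is the law of the maximal invariant. We ask whether

$$P_k^G(K)=P_k^G(K') \tag{1}$$

forces $K'=gK$ for some $g\in G$. If (1) holds for one value of $k$, it holds for all smaller values.

**Table I.** Sufficient and insufficient sample sizes.

| Group $G$ | Maximal invariant | $m$ | $h$ | $j$ | Sufficient: $k_G=m+h+j$ | Insufficient |
|---|---|---|---|---|---|---|
| Direct isometries | Size-and-shape | 0 | 3 | 6 | 9 | 3 |
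| All isometries | Distance matrix | 0 | 3 | 12 | 15 | 7 |
| Direct similarities | Kendall's shape | 4 | 3 | 6 | 13 | 3 |
| All similarities | Reflection shape | 4 | 3 | 12 | 19 | 7 |
| All affine bijections | Affine shape | 6 | 5 | 12 | 23 | 7 |

Here "direct" means orientation-preserving. We call the first two groups *Euclidean*.

We use three published facts.

- **(F1)** Every planar convex body has an inscribed affinely regular hexagon, with all six vertices on its boundary [15].
- **(F2)** A compact planar set has a unique smallest enclosing disc, which is also the smallest disc enclosing some subset of at most three of its points. A non-collinear compact set has a unique enclosing ellipse of least area, determined in the same sense by at most five of its points [16].
- **(F3)** For a finitely supported function $u$ on an abelian group, define its correlation of order $l$ by
$$C_u(x_2,\dots,x_l)=\sum_a u(a)u(a+x_2)\cdots u(a+x_l).$$
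Two positive rational-valued functions on $\mathbb Z_N$ with the same correlations of orders $1,\dots,6$ are translates of each other [11, Thm. 4], [12].

## III. Identifiability from a Fixed Number of Points

**Theorem 1.** *Let $K,K'$ be planar convex bodies satisfying (1) with $k=k_G$. Then $K'=gK$ for some $g\in G$. For the Euclidean groups, the same holds for arbitrary domains.*

The proof divides the points into three sets. The first $m$ confine the unknown transformation, the next $h$ determine a centre, and the last $j$ resolve the remaining rotation or reflection. Throughout this section, $K,K'$ and $k$ satisfy the hypotheses of Theorem 1.

### A. Inclusion Functions

Write $gx=a+Ax$. Let $\nu(dg)=da\,dA$, where $dA$ is Haar measure on the unimodular group of linear parts. Then $\nu$ is a right Haar measure on $G$. Define

$$\lambda_K(dg)=|gK|^{-k}\,\nu(dg),\qquad M_K(x)=\lambda_K\{g:x\subset gK\}.$$

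The first step is a form of the Stein–Wijsman representation of the law of a maximal invariant [17].

**Lemma 2.** *For every non-collinear tuple $x$ of at most $k$ points, $M_K(x)=M_{K'}(x)<\infty$. For the Euclidean groups, this holds for every nonempty tuple of at most $k$ points.*

*Proof:* See Sec. VII.

### B. Confining the Transformation

**Lemma 3.** *There are nonzero measures $\mu,\mu'$ on $G$ such that*

$$\mu\{g:y\subset gK\}=\mu'\{g:y\subset gK'\}<\infty \tag{2}$$

*for every nonempty tuple $y$ of at most $h+j$ points. If $G$ is not Euclidean, both measures have compact support.*

*Proof:* See Sec. VIII.

### C. Fixing a Centre

Put $H=SO(2)$ if $j=6$, and $H=O(2)$ if $j=12$. With $d\omega$ denoting Haar probability measure on $H$, define

$$N_L(y)=\int_H\prod_i1_L(\omega y_i)\,d\omega .$$

**Lemma 4.** *There are $G$-images $L$ of $K$ and $L'$ of $K'$ such that $N_L=N_{L'}$ almost everywhere on $(\mathbb R^2)^j$.*

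*Proof:* See Sec. IX.

### D. Resolving the Rotation

The last step is arithmetic. It passes from the circle to finite cyclic groups, in the spirit of the treatment of finite sets in [12], [14].

**Lemma 5.** *If two domains satisfy $N_L=N_{L'}$ almost everywhere on $(\mathbb R^2)^j$, then $L'=\omega L$ for some $\omega\in H$.*

*Proof:* See Sec. X.

Since $H\subset G$, Lemmas 4 and 5 prove Theorem 1. ∎

## IV. Failure of Identifiability for Small Samples

**Theorem 6.** *There are convex polygons $K,K'$, not affinely equivalent, for which (1) holds both with $k=3$ for the direct isometries and with $k=7$ for all isometries.*

Equality (1) persists when the group is enlarged, so this proves the last column of Tab. I. The construction combines the caps of Mallows and Clark [8] with periodic patterns of the kind used for triple correlations in [11], [13].

### A. Construction

Let $n=2\cdot3\cdot5\cdot7\cdot11\cdot13$, and set

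$$(q_1,\dots,q_4)=(2,7,11,13),\qquad (r_1,\dots,r_4)=(3,3,5,5),\qquad n_i=q_ir_i .$$

Thus $(n_1,\dots,n_4)=(6,21,55,65)$. Let $S_i\subset\mathbb Z_n$ consist of the classes congruent modulo $n_i$ to an integer of absolute value at most $(r_i-1)/2$. Then

$$S_i=-S_i,\qquad S_i+c=S_i\iff c\equiv0\pmod{n_i}. \tag{3}$$

Let $P$ be the regular polygon whose vertices are the $8n$-th roots of unity, and put $v_t=e^{2\pi\mathrm it/n}$ for $t\in\mathbb Z_n$. For $i=1,\dots,4$, erect an outward isosceles triangle, called a *cap of type $i$*, on the $i$-th edge on each side of $v_t$. Caps of one type have a common height, and the four heights are distinct. Take the heights small enough that all apexes lie strictly inside the unit circle.

The base angles of the caps are less than $\pi/(16n)$, while the exterior angles of $P$ equal $\pi/(4n)$. Hence adding any collection of caps to $P$ gives a convex polygon.

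Let $T_{i,t}$ be the union of the two caps of type $i$ belonging to $v_t$. For $a\in\mathbb Z_n^4$, define

$$U_i(a_i)=\bigcup_{t\in S_i+a_i}T_{i,t},\qquad K(a)=P\cup\bigcup_{i=1}^4U_i(a_i).$$

We call $U_i(a_i)$ the $i$-th *layer*. Rotation through $2\pi c/n$ adds $c$ to each entry of $a$. Complex conjugation replaces $a$ by $-a$. The two polygons are

$$K=K(0,1,0,1),\qquad K'=K(0,1,0,-1).$$

### B. Equality of the Laws

Label each sample point by the piece, $P$ or one of the layers, in which it falls. The areas of the pieces do not depend on $a$, so neither does the law of the labels.

Fix the labels. Let $Q_a$ be the conditional law of the sample from $K(a)$, after rotating the whole sample through $2\pi c/n$ with $c$ independent and uniform on $\mathbb Z_n$.

**Lemma 7.** *If at most one point has the label of layer $i$, then $Q_a$ does not depend on $a_i$.*

*Proof:* See Sec. XI.

The law $Q_a$ depends on $a_i$ only modulo $n_i$, and it is unchanged when one constant is added to all four entries. We claim that

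$$Q_{(0,1,0,1)}=Q_{(0,1,0,-1)} \tag{4}$$

whenever layer 3 or layer 4 has at most one point.

For layer 4, this is Lemma 7. For layer 3, choose $c$ divisible by $n_1$ and $n_2$ with $c\equiv-2\pmod{n_4}$. This is possible because $n_4$ is coprime to $n_1n_2$. Add $c$ to all entries, and then reset the third entry by Lemma 7.

In the same way,

$$Q_{(0,1,0,1)}=Q_{(0,-1,0,1)} \tag{5}$$

whenever layer 1 or layer 2 has at most one point. Complex conjugation carries the right side of (5) to $Q_{(0,1,0,-1)}$.

With three points, (4) applies for every choice of labels. With seven points, some layer has at most one point, so (4) or (5) applies. Averaging over the labels gives both equalities in Theorem 6.

### C. Affine Inequivalence

Each of the five pieces is invariant under a rotation about the origin of order at least three. Therefore the uniform laws on $K$ and $K'$ have mean zero and scalar covariance. Since also $|K|=|K'|$, an affine map from $K$ onto $K'$ must be linear and orthogonal.

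The points of modulus one in either polygon are exactly the vertices of $P$. The map therefore preserves $P$ and sends caps to caps of the same height. A vertex shared by two caps of type 1 is one of the $v_t$. It follows that the map permutes the $v_t$, acting by $t\mapsto\pm t+c$. We apply (3) in each case.

- For the plus sign, layers 3 and 4 require $c\equiv0\pmod{55}$ and $c\equiv-2\pmod{65}$. These conflict modulo 5.
- For the minus sign, layers 1 and 2 require $c\equiv0\pmod6$ and $c\equiv2\pmod{21}$. These conflict modulo 3.

This completes the proof of Theorem 6. ∎

## V. Results in Related Settings

### A. Stability

Let $G$ be the affine group, and let $K_l,K$ be planar convex bodies. If $P_{23}^G(K_l)\to P_{23}^G(K)$ in total variation, then suitable affine images of $K_l$ converge to $K$ in Hausdorff distance.

Indeed, by John's theorem [16] we may place each $K_l$ between the centred discs of radii $1/2$ and $1$. Every subsequence then has a further subsequence converging to a convex body $L$. Along it the uniform laws converge in total variation, so $P_{23}^G(L)=P_{23}^G(K)$. By Theorem 1, $L$ is an affine image of $K$.

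### B. Higher Dimensions

For every $d\ge3$, seven points are insufficient even modulo direct isometries. Take the polygons of Sec. IV and form $K\times[-1,1]^{d-2}$ and $K'\times[-1,1]^{d-2}$.

Complex conjugation combined with a sign change of the third coordinate preserves orientation. Hence the argument of Sec. IV-B gives equality of the seven-point laws. The two-dimensional faces with more than four sides are translates of $K$ and $K'$, respectively, so the two polytopes are not affinely equivalent.

### C. Non-Uniform Laws

Theorem 1 has no analogue for smooth log-concave densities. Adapting the real-valued examples of [11], fix $k\ge2$ and let

$$f_\pm(se^{\mathrm i\theta})=\pi^{-1}e^{-s^2}\bigl[1+\varepsilon\chi(s)(\cos\theta\pm\cos k\theta)\bigr].$$

Here $\chi\ne0$ is smooth with compact support in $(0,\infty)$. For small $\varepsilon>0$, both functions are log-concave probability densities.

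Expand the $k$-fold product density in angular harmonics and average over rotations. Only terms of total frequency zero survive. Such a term has equally many factors of frequencies $k$ and $-k$, since otherwise it would need at least $k+1$ factors. The sign therefore disappears, and the two $k$-point laws agree modulo rotations.

An affine map carrying one density to the other must preserve their Gaussian tails, and so is orthogonal. The first harmonic then forces $\theta\mapsto\pm\theta$, which fixes each density. Thus $f_+$ and $f_-$ are affinely inequivalent.

## VI. Conclusions

We have answered two inverse questions for uniform samples from planar convex bodies.

- The shape of a random triangle does not determine the body, even when the size of the triangle is also observed.
- A fixed number of points does determine it: 13 for Kendall's shape, 15 for the distance matrix, and 23 for the affine shape.

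We have not determined the least sufficient sample sizes. They lie between 4 and 13, between 8 and 15, and between 8 and 23, respectively. The positive results are confined to the plane, because Lemma 5 uses the commutativity of planar rotations. The remaining sections contain the deferred proofs.

## VII. Proof of Lemma 2

For a nonnegative Borel function $\varphi$ on $(\mathbb R^2)^k$, put $\Phi(x)=\int_G\varphi(gx)\,\nu(dg)$. Right invariance of $\nu$ makes $\Phi$ invariant under $G$. By Tonelli's theorem and a change of variables,

$$\mathbb E_K\Phi(X)=\int\varphi(x)M_K(x)\,dx .$$

Hence (1) gives $M_K=M_{K'}$ almost everywhere on $(\mathbb R^2)^k$.

To prove finiteness, write $g^{-1}x=b+Bx$. In these coordinates,

$$\lambda_K(dg)=|K|^{-k}|\det B|^{k-1}\,db\,dB .$$

For the similarity groups, $dB$ is a multiple of planar Lebesgue measure divided by $|\det B|$ on each component. For the affine group, it is a multiple of four-dimensional Lebesgue measure divided by $|\det B|^2$. For the Euclidean groups, it is finite. Since $k\ge3$, bounded sets of pairs $(b,B)$ have finite $\lambda_K$-measure in all cases.

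Let $x$ range over a small neighbourhood of a non-collinear tuple. The conditions $b+Bx_i\in K$ bound $B$ on two independent differences of the $x_i$. They therefore bound $B$, and then $b$, uniformly over the neighbourhood. For the Euclidean groups, $B$ is always bounded and non-collinearity is unnecessary.

For fixed $x$, the set of $g$ with some $x_i\in\partial(gK)$ is null, because $|\partial K|=0$. By dominated convergence, $M_K$ is finite and continuous at the tuples in question, and so is $M_{K'}$. The two functions thus agree at all those tuples. Repeating an entry gives the statement for shorter tuples. ∎

## VIII. Proof of Lemma 3

For the Euclidean groups, take $\mu=\lambda_K$ and $\mu'=\lambda_{K'}$.

For the other groups, use (F1) and translate $K$ so that an inscribed affinely regular hexagon is centred at the origin. Its vertices, indexed modulo 6, satisfy

$$p_{i+3}=-p_i,\qquad p_{i-1}+p_{i+1}=p_i .$$

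Let $I=\{1,\dots,6\}$ for the affine group and $I=\{1,2,4,5\}$ for the similarity groups. In both cases $I$ has $m$ elements. For $0<\eta\le1/5$ and a convex body $L$, set

$$W(L)=\prod_{i\in I}\bigl[1_L((1-\eta)p_i)-1_L((1+\eta)p_i)\bigr].$$

If $W(L)\ne0$, then $L$ contains a positive multiple of each $p_i$, $i\in I$. So the origin is interior to $L$, and convexity forces every factor to equal $+1$. Thus $W$ takes only the values 0 and 1. Define

$$\mu(dg)=W(gK)\lambda_K(dg),\qquad \mu'(dg)=W(gK')\lambda_{K'}(dg).$$

Expanding $W$ gives a signed sum of indicators that $L$ contains a non-collinear $m$-tuple. Lemma 2 therefore yields (2), and shows that $\mu$ and $\mu'$ have the same finite mass. This mass is positive, because $W(gK)=1$ for $g$ near the identity.

It remains to prove that the supports are compact. Let $W(L)=1$. Then $L$ contains a fixed neighbourhood of the origin. For each $i\in I$, it also has a boundary point $t_ip_i$ with $|t_i-1|\le\eta$. A supporting line at that point gives a linear form $\ell_i\le1$ on $L$ with

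$$\ell_i(p_i)\ge\frac1{1+\eta},\qquad \ell_i(p_l)\le\frac1{1-\eta}\quad(l\in I). \tag{6}$$

*Affine group.* Take $\eta=1/5$. By (6) and the hexagon relation, $\ell_i(p_i)\ge5/6$ and $\ell_i(p_{i\pm1})\ge-5/12$. Every $x\in L$ can be written as $\alpha p_i+\beta p_{i\pm1}$ with $\alpha\ge\beta\ge0$, for some $i$ and some sign. Then $1\ge\ell_i(x)\ge5\alpha/12$. Hence $L$ lies in a fixed disc.

*Similarity groups.* Write $x=\alpha p_1+\beta p_2$. Applying (6) at the four points $\pm p_1,\pm p_2$ gives

$$\bigl||\alpha|-|\beta|\bigr|\le2+3\eta(|\alpha|+|\beta|)\qquad(x\in L). \tag{7}$$

Let $L$ be similar to $K$ or $K'$, with diameter $R$. In what follows, the positive constants $c_1,c_2,c_3$ depend only on $K,K',p_1,p_2$.

The body $L$ contains a disc of radius $c_1R$. Along the diameter of that disc parallel to $p_1$, the coordinate $\beta$ is constant and $\alpha$ varies by a fixed multiple of $R$. So the left side of (7) is at least $c_2R$ at some point of $L$. Since $0\in L$, the right side is at most $2+c_3\eta R$. Choosing also $\eta<c_2/(2c_3)$ bounds $R$.

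In both cases, the copies $gK$ and $gK'$ with $W=1$ lie between two fixed discs. This bounds $g$ and $g^{-1}$, so both supports are compact in $G$. ∎

## IX. Proof of Lemma 4

Let $\mathcal E(\cdot)$ denote the least-area enclosing ellipse if $G$ is the affine group, and the smallest enclosing disc otherwise. By uniqueness, $\mathcal E(gL)=g\mathcal E(L)$ for $g\in G$.

Consider the areas $|\mathcal E(gK)|$ for $g\in\operatorname{supp}\mu$, together with $|\mathcal E(gK')|$ for $g\in\operatorname{supp}\mu'$. Their maximum is attained. This follows from compactness, except for the Euclidean groups, where each of the two functions is constant. As (2) is symmetric in $K$ and $K'$, we may assume that the maximum is attained by $g_0K$ with $g_0\in\operatorname{supp}\mu$.

Put $E=\mathcal E(g_0K)$. By (F2), there is an $h$-tuple $z\subset g_0K$ with $\mathcal E(z)=E$. Choose tuples $z^{(l)}\to z$ in the interior of $g_0K$.

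The set $\{g:z^{(l)}\subset gK\}$ is a neighbourhood of $g_0$, so it has positive $\mu$-measure. By (2), this measure is finite and equals $\mu'\{g:z^{(l)}\subset gK'\}$. Restrict $\mu$ and $\mu'$ to these two sets and normalize, obtaining probability measures $\sigma_l$ and $\sigma_l'$. Again by (2),

$$\sigma_l\{g:y\subset gK\}=\sigma_l'\{g:y\subset gK'\}\qquad\bigl(y\in(\mathbb R^2)^j\bigr). \tag{8}$$

All these measures are carried by one compact subset of $G$. In the Euclidean case, this is because containing $z_1^{(l)}$ bounds the translation. Pass to a subsequence along which they converge weakly, to $\sigma$ and $\sigma'$.

If $g\in\operatorname{supp}\sigma$, then $g\in\operatorname{supp}\mu$ and $z\subset gK$. Thus $\mathcal E(gK)$ encloses $z$ and has area at most $|E|$. Uniqueness in (F2) gives $\mathcal E(gK)=E$. In the same way, $\mathcal E(gK')=E$ for $g\in\operatorname{supp}\sigma'$.

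Let $H_E$ be the compact stabilizer of $E$ in $G$. It follows that the sets $gK$ with $g\in\operatorname{supp}\sigma$ lie in a single $H_E$-orbit. So do the sets $gK'$ with $g\in\operatorname{supp}\sigma'$. Choose representatives $L$ and $L'$.

For a bounded continuous function $\varphi$ on $(\mathbb R^2)^j$ and a domain $J$, put

$$D_\varphi(J)=\int_{J^j}\int_{H_E}\varphi(\omega y)\,d\omega\,dy .$$

By (8) and Fubini's theorem,

$$\int D_\varphi(gK)\,\sigma_l(dg)=\int D_\varphi(gK')\,\sigma_l'(dg).$$

Both integrands are continuous in $g$, and $D_\varphi$ is $H_E$-invariant. Taking the limit gives $D_\varphi(L)=D_\varphi(L')$ for every $\varphi$.

Finally, apply to $L$ and $L'$ an element of $G$ that maps $E$ to a disc centred at the origin. It conjugates $H_E$ to $H$, and the last identity becomes $N_L=N_{L'}$ almost everywhere. ∎

## X. Proof of Lemma 5

### A. Reduction to Step Functions

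Call $s>0$ *regular* if the circle $|z|=s$ meets $\partial L\cup\partial L'$ in a finite set. Since the boundaries have finite length, almost every $s$ is regular, by Eilenberg's inequality [18, 2.10.25].

By dominated convergence, $N_L$ and $N_{L'}$ are continuous at every tuple whose entries have regular moduli. They therefore agree at all such $j$-tuples. By repeating entries, they also agree at shorter ones.

Choose a dense sequence $s_1,s_2,\dots$ of regular radii. Fix $R\ge1$, and define on $\mathbb T$

$$F(\theta)=\sum_{r=1}^R2^r\,1_L(s_re^{2\pi\mathrm i\theta}).$$

Define $F'$ in the same way from $L'$. These are integer-valued step functions. By multilinearity, for $l\le j$ and all $\theta_1,\dots,\theta_l$,

$$\int_H\prod_{i=1}^lF(\omega\theta_i)\,d\omega=\int_H\prod_{i=1}^lF'(\omega\theta_i)\,d\omega . \tag{9}$$

For a tuple $\xi$ of integers with sum zero, put $Z_\xi=\prod_i\widehat F(\xi_i)$, and define $Z'_\xi$ likewise. If $H=SO(2)$, taking Fourier coefficients in (9) gives

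$$Z_\xi=Z'_\xi\quad\text{for every zero-sum tuple of length at most }6. \tag{10}$$

### B. Removing the Reflection

If $H=O(2)$, (9) gives $\operatorname{Re}Z_\xi=\operatorname{Re}Z'_\xi$ for lengths at most 12. Let $\xi,\zeta$ be zero-sum tuples of length at most 6. Applying this equality to $\xi$, to $\zeta$ and to their concatenation gives

$$\operatorname{Im}Z_\xi\,\operatorname{Im}Z_\zeta=\operatorname{Im}Z'_\xi\,\operatorname{Im}Z'_\zeta .$$

Hence $\operatorname{Im}Z'_\xi=\pm\operatorname{Im}Z_\xi$, with one sign for all such $\xi$. Replacing $F(\theta)$ by $F(-\theta)$ if necessary, we again have (10).

### C. Passage to a Finite Cyclic Group

Let $u(a)=F(a+)-F(a-)$, and define $u'$ likewise. These functions are finitely supported and integer-valued, and

$$\sum_au(a)e^{-2\pi\mathrm i\xi a}=2\pi\mathrm i\,\xi\,\widehat F(\xi)\qquad(\xi\in\mathbb Z).$$

By (10), the correlations of $u$ and $u'$ of orders at most six have equal Fourier transforms, so they are equal. In particular $\sum u^2=\sum u'^2$. We show that $u'$ is a translate of $u$, and may assume that both are nonzero.

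Let $\Sigma$ be the union of their supports. It generates a subgroup of $\mathbb T$ isomorphic to $\mathbb Z^b\times\mathbb Z_N$ for some $b$ and $N$. Put $\Delta=\Sigma+\Sigma-\Sigma-\Sigma$.

Choose an integer linear form $\ell$ on $\mathbb Z^b$ that is nonzero on every nonzero $\mathbb Z^b$-component of an element of $\Delta$. For a sufficiently large prime $p$, the homomorphism

$$\psi(v,c)=(\ell(v)\bmod p,\ c)$$

takes values in the cyclic group $\mathbb Z_p\times\mathbb Z_N$, and its kernel meets $\Delta$ only in $0$.

Pushing forward by $\psi$ commutes with forming correlations. Thus $\psi_*u$ and $\psi_*u'$ have equal correlations of orders $1,\dots,6$. This remains true after adding to both the same integer constant, chosen to make them positive. By (F3), they are translates.

Since $\psi$ is injective on $\Sigma$, there is a bijection $a\mapsto a'$ from the support of $u$ to that of $u'$ such that $u'(a')=u(a)$ and $\psi(a'-a)$ is constant. Two values of $a'-a$ differ by an element of $\Delta\cap\ker\psi$. Hence $a'-a$ is itself a constant $\tau$, and $u'=u(\cdot-\tau)$.

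The step function $F'-F(\cdot-\tau)$ has no jumps. It has mean zero by (10). It therefore vanishes almost everywhere.

### D. Passage to All Radii

The binary digits of $F$ recover its summands. So for each $R$ there is $\omega_R\in H$ such that $\omega_RL$ and $L'$ agree almost everywhere on the circles of radii $s_1,\dots,s_R$.

Let $\omega$ be a limit point of $(\omega_R)$. Since $H$ acts continuously on $L^1(\mathbb T)$, the sets $\omega L$ and $L'$ agree almost everywhere on every circle of radius $s_r$. Their circular sections vary continuously in $L^1(\mathbb T)$ at each regular radius. They therefore agree at every regular radius, and hence almost everywhere in the plane. Each set is the closure of its interior, so $\omega L=L'$. ∎

## XI. Proof of Lemma 7

If no point has the label of layer $i$, there is nothing to prove. Suppose that exactly one does. Let $C_i\subset\mathbb Z_n$ be the subgroup generated by $n/q_i$, which has order $q_i$.

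For $l\ne i$, the number $n/q_i$ is divisible by $n_l$. The rotations indexed by $C_i$ therefore preserve $P$ and every layer other than layer $i$.

Modulo $n_i$, the elements of $C_i$ are exactly the $q_i$ multiples of $r_i$. Also, $S_i+a_i$ consists of $r_i$ consecutive residues modulo $n_i$. Its translates by $C_i$ thus partition $\mathbb Z_n$.

Given the labels, the sample points are independent and uniform on their pieces. Rotate the sample by an independent uniform element of $C_i$. For each value of that element, the points outside layer $i$ keep their joint law and remain independent of the point in layer $i$. After averaging, that point is uniform on $\bigcup_{t\in\mathbb Z_n}T_{i,t}$ and independent of the others.

This law does not depend on $a_i$. Averaging it further over $\mathbb Z_n$ gives $Q_a$. ∎

## References

[1] D. G. Kendall, "Shape manifolds, Procrustean metrics, and complex projective spaces," *Bull. London Math. Soc.*, vol. 16, 1984.

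[2] D. G. Kendall, "Exact distributions for shapes of random triangles in convex sets," *Adv. Appl. Probab.*, vol. 17, 1985.

[3] D. G. Kendall and H.-L. Le, "The structure and explicit determination of convex-polygonally generated shape-densities," *Adv. Appl. Probab.*, vol. 19, 1987.

[4] H.-L. Le, "Singularities of convex-polygonally generated shape-densities," *Math. Proc. Cambridge Philos. Soc.*, vol. 102, 1987.

[5] A. M. Kagan, Yu. V. Linnik, and C. R. Rao, *Characterization Problems in Mathematical Statistics*. Wiley, 1973.

[6] C. G. Small, "Characterization of distributions from maximal invariant statistics," *Z. Wahrsch. Verw. Gebiete*, vol. 63, 1983.

[7] M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces*. Birkhäuser, 1999.

[8] C. L. Mallows and J. M. C. Clark, "Linear-intercept distributions do not characterize plane sets," *J. Appl. Probab.*, vol. 7, 1970.

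[9] F. Mémoli and T. Needham, "Distance distributions and inverse problems for metric measure spaces," arXiv:1810.09646.

[10] G. Averkov and G. Bianchi, "Confirmation of Matheron's conjecture on the covariogram of a planar convex body," *J. Eur. Math. Soc.*, vol. 11, 2009.

[11] F. A. Grünbaum and C. C. Moore, "The use of higher-order invariants in the determination of generalized Patterson cyclotomic sets," *Acta Cryst. A*, vol. 51, 1995.

[12] L. Pebody, "The reconstructibility of finite abelian groups," *Combin. Probab. Comput.*, vol. 13, 2004.

[13] T. Keleti and M. N. Kolountzakis, "On the determination of sets by their triple correlation in finite cyclic groups," arXiv:math/0603415.

[14] L. Pebody, A. J. Radcliffe, and A. D. Scott, "Finite subsets of the plane are 18-reconstructible," *SIAM J. Discrete Math.*, vol. 16, 2003.

[15] A. S. Besicovitch, "Measure of asymmetry of convex curves," *J. London Math. Soc.*, vol. 23, 1948.

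[16] F. John, "Extremum problems with inequalities as subsidiary conditions," in *Studies and Essays Presented to R. Courant*. Interscience, 1948.

[17] R. A. Wijsman, *Invariant Measures on Groups and Their Use in Statistics*. IMS, 1990.

[18] H. Federer, *Geometric Measure Theory*. Springer, 1969.
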